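\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{On the Ramsey numbers of wheels: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W_k$ denote the wheel with $k$ spokes. DeBiasio and Wimbish, and independently Zhang and Chen, proved that $5n-\frac{1+(-1)^n}{2}\leq R(W_{2n})\leq 8n+664$. Their upper bound rests on a deep theorem about weakly pancyclic graphs and on the Ramsey numbers of cycles. We give a short proof which uses no outside results and which shows that $R(W_k)\leq 4k+581$ for all $k\geq 3$.

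The argument treats even and odd wheels alike, so it also lowers the best known bound on $R(W_{2n+1})$ from $10n+O(1)$ to $8n+585$.
\end{abstract}

\section{Introduction}

\subsection{Ramsey}

For graphs $H_1$ and $H_2$, the Ramsey number $R(H_1,H_2)$ is the least $N$ for which every red/blue coloring of the edges of $K_N$ contains a red $H_1$ or a blue $H_2$, and $R(H)$ stands for $R(H,H)$. For $k\geq 3$, the wheel $W_k$ consists of a cycle $C_k$, called the \emph{rim}, and a further vertex, called the \emph{center}, which is adjacent to the whole rim. (In some of the papers cited below the subscript is the number of vertices; we have translated their results.)

Mao, Wang, Magnant, and Schiermeyer \cite{MWMS} showed that $R(W_{2n})\leq 12n-2$. The best known bounds for large $n$ are those of DeBiasio and Wimbish \cite[Theorem 1.1]{DW}, found independently by Zhang and Chen \cite{ZC}. We reprove their theorem, with $581$ in place of their constant $664$.

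\begin{theorem}\label{thm:main}
Every integer $n\geq 2$ satisfies
\[
5n-\frac{1+(-1)^n}{2}\leq R(W_{2n})\leq 8n+581.
\]
\end{theorem}

The lower bound comes from a construction of Li and Schiermeyer \cite{LiSc}, and the difficulty lies in the upper bound. Both \cite{DW} and \cite{ZC} start from an arbitrary vertex and examine its larger monochromatic neighborhood. The Ramsey numbers of even cycles, due to Faudree and Schelp \cite{FS} and Rosta \cite{Ros}, show that the minimum degree there exceeds a quarter of the order. The rim is then supplied by the theorem of Brandt, Faudree, and Goddard \cite{BFG} on weakly pancyclic graphs, together with a theorem of Dirac \cite{Dir}. Neighborhoods which are bipartite or not 2-connected are treated separately, the latter with Bondy's pancyclicity theorem \cite{Bon}. The bounds of the form $9n+O(1)$ in \cite{ZC} and \cite{LKM}, which are better for small $n$, also rely on \cite{BFG}.

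We choose the center by averaging instead. This doubles the average degree that we can guarantee in its neighborhood, and the rim can then be built directly, two vertices at a time. None of the theorems just listed is needed, and there are no cases according to connectivity or parity. The result is the following, which contains the upper bound in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
Every integer $k\geq 3$ satisfies $R(W_k)\leq 4k+581$.
\end{theorem}

The paper \cite{DW} also studies the off-diagonal numbers $R(K_{1,m},W_{2n})$ and $R(C_{2m},W_{2n})$. We neither use nor reprove its results on these.

\subsection{Odd wheels}

Zhang and Chen \cite{ZC} proved that $R(W_{2n+1})\leq \frac{32n}{3}+O(1)$. DeBiasio and Wimbish \cite{DW} improved this to $10n+O(1)$ by an argument which is separate from their even case and which uses a theorem of Gould, Haxell, and Scott \cite{GHS}. Together with the lower bound recorded in \cite{DW,ZC}, Theorem \ref{thm:upper} now gives
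\begin{equation}\label{eq:odd}
6n+4\leq R(W_{2n+1})\leq 8n+585.
\end{equation}

\subsection{Notation}

A graph $G$ has $|G|$ vertices and $e(G)$ edges. We write $N_G(v)$ and $\deg_G(v)$ for the neighborhood and the degree of $v$, and $G[S]$ for the subgraph induced by $S$. The number of edges between disjoint vertex sets or subgraphs $X$ and $Y$ is $e(X,Y)$. The path on $p$ vertices is $P_p$. A single vertex counts as a path of either color.

Given a real number $d>0$, call a nonempty graph $G$ \emph{$d$-dense} if $e(G)\geq d|G|$, and \emph{$d$-minimal} if moreover none of its proper induced subgraphs is $d$-dense. Every $d$-dense graph has a vertex of degree at least $2d$ and has a $d$-minimal induced subgraph. If $G$ is $d$-minimal, then
\begin{equation}\label{eq:minimal}
\text{every nonempty set $S\subsetneq V(G)$ meets more than $d|S|$ edges,}
\end{equation}
since otherwise $G-S$ would be $d$-dense. In particular, all degrees in $G$ exceed $d$.

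\subsection{Overview}

Section \ref{sec:low} contains the lower bound in Theorem \ref{thm:main}, and Section \ref{sec:up} contains the proof of Theorem \ref{thm:upper}. We close with an open problem in Section \ref{sec:conc}.

The upper bound has three steps. Goodman's count of monochromatic triangles \cite{Good}, which Rousseau and Sheehan \cite{RS} applied in a similar way to books, gives a monochromatic neighborhood of average degree greater than $k$. Lemma \ref{lem:start} finds a short cycle of the right parity in a minimal dense subgraph of it. Lemma \ref{lem:extend}, which is the main new ingredient, lengthens this cycle by two until it is a rim. The idea behind the last step is that if a cycle of length $\ell$ cannot be lengthened by two, then a path on at most $\ell$ other vertices sends at most $\ell$ edges to it. This leaves the cycle with too few edges for \eqref{eq:minimal}.

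\section{Wheels versus wheels}

\subsection{Lower bound}\label{sec:low}

The next coloring is a special case of the construction of Li and Schiermeyer \cite{LiSc}, whose consequence for $R(W_{2n})$ was pointed out in \cite{DW}.

\begin{example}\label{ex:low}
Let $n\geq 2$ and $\theta=\frac{1+(-1)^n}{2}$. There is a 2-coloring of $K_{5n-1-\theta}$ with no monochromatic $W_{2n}$.
\end{example}

\begin{proof}
Let $H$ be an $(n-1)$-regular graph on $2n-1-\theta$ vertices. For even $n$ take $K_{n-1,n-1}$, and for odd $n$ join the vertices of $C_{2n-1}$ which are at distance at most $\frac{n-1}{2}$. Let $X$ be the vertex set of the disjoint union of $H$ and $K_n$, and let $Y$ be a set of $2n$ further vertices. The edges of $H$ and $K_n$ and the edges between $X$ and $Y$ are blue, and the remaining edges are red.

All red degrees are at most $2n-1$, so there is no red $W_{2n}$. A blue $W_{2n}$ centered in $Y$ would have its rim in $H$ or in $K_n$, and both are too small. A blue $W_{2n}$ centered in $X$ would have at least $n+1$ rim vertices in $Y$. Two of these would be consecutive, although $Y$ spans no blue edge.
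\end{proof}

\subsection{Upper bound}\label{sec:up}

\subsubsection{Paths}

We need two simple facts about paths. The first is a crude bound on a Ramsey number whose exact value is known (see Li and Ning \cite{LN}). The second paragraph of its proof is the classical argument of Gerencs\'er and Gy\'arf\'as \cite{GG}.

\begin{lemma}\label{lem:start}
If $p\geq 2$ and $k\geq 3$, then $R(P_p,W_k)\leq k+3p$.
\end{lemma}

\begin{proof}
Consider a 2-coloring of $K_{k+3p}$ with no red $P_p$. Let $Q_1$ be a longest red path, let $Q_2$ be a longest red path disjoint from $Q_1$, and let $y_i$ be an end of $Q_i$. The set $U$ of vertices on neither path has $|U|>k+p$. By maximality, $y_1y_2$ and all edges from $\{y_1,y_2\}$ to $U$ are blue.

Inside $U$, choose a red path $P$ and a disjoint blue path $Q$, possibly empty, which cover as many vertices as possible. Suppose they miss some $z\in U$. Then neither is empty, and if $x$ is an end of $P$ and $y$ is an end of $Q$, then $xz$ is blue and $yz$ is red. If $xy$ is red, remove $y$ from $Q$ and extend $P$ along $xyz$. If $xy$ is blue, remove $x$ from $P$ and extend $Q$ along $yxz$. Either way we cover more vertices, a contradiction.

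Hence $|Q|=|U|-|P|>k$. Now $y_2$ and $k-1$ consecutive vertices of $Q$ form the rim of a blue $W_k$ with center $y_1$.
\end{proof}

The second fact is a weak form of a theorem of Frieze, McDiarmid, and Reed \cite{FMR} on heavy paths. It follows from one rotation of a longest path, as in the work of Bondy and Fan \cite{BF}.

\begin{lemma}\label{lem:weights}
Let $L\geq 0$, and let each vertex $z$ of a graph $F$ have a weight $w(z)\geq 0$. If every path in $F$ has total weight at most $L$, then $\sum_{z\in V(F)}w(z)\deg_F(z)\leq 2L|F|$.
\end{lemma}

\begin{proof}
By induction on $|F|$, it suffices to find a vertex whose deletion decreases the sum by at most $2L$. Among all longest paths, choose $z_1\dots z_p$ with $w(z_1)$ smallest. Every neighbor of $z_1$ lies on this path. If $z_{i+1}$ is such a neighbor, then $z_i\dots z_1z_{i+1}\dots z_p$ is also a longest path, so $w(z_1)\leq w(z_i)$. Deleting $z_1$ therefore decreases the sum by
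\[
\sum_{z_{i+1}\in N_F(z_1)}\bigl(w(z_1)+w(z_{i+1})\bigr)\leq \sum_{i=1}^{p-1}\bigl(w(z_i)+w(z_{i+1})\bigr)\leq 2L.\qedhere
\]
\end{proof}

\subsubsection{Cycles}

We now show how to lengthen a cycle by two. In the proof, Claim \ref{clm:path} is in the spirit of the pairing of chords in \cite{Bon}, and Claim \ref{clm:indep} is the standard successor argument, as used by Chv\'atal and Erd\H{o}s \cite{CE}.

\begin{lemma}\label{lem:extend}
Let $G$ be a $d$-minimal graph with $|G|\leq 8d+4$, and let $48\leq \ell\leq 2d-130$. If $G$ contains $C_\ell$, then $G$ contains $C_{\ell+2}$.
\end{lemma}

\begin{proof}
Suppose that $G$ contains a cycle $C=x_1\dots x_\ell$, with indices taken modulo $\ell$, but no $C_{\ell+2}$. For $z\notin V(C)$, let the weight $w(z)$ be the number of neighbors of $z$ on $C$.

\begin{claim}\label{clm:path}
Every path $z_1\dots z_p$ in $G-V(C)$ with $p\leq \ell$ has total weight at most $\ell$.
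\end{claim}

\begin{proofclaim}
Split the pairs $z_ix_j$ into $\ell$ classes according to the value of $j-i$ modulo $\ell$. Suppose that one class contains two edges $z_ix_{s+i}$ and $z_jx_{s+j}$, where $i<j$. Since $j-i<\ell$, we may replace the arc $x_{s+i}x_{s+i+1}\dots x_{s+j}$ of $C$ by $x_{s+i}z_i\dots z_jx_{s+j}$, and this gives a $C_{\ell+2}$. So each class contains at most one edge.
\end{proofclaim}

If some cycle of $G$ consists of the vertices of $C$ and exactly one more vertex, let $C'$ be such a cycle; otherwise let $C'=C$. In both cases, no cycle consists of the vertices of $C'$ and exactly one more vertex. Let $Z=V(G)\setminus V(C')$. Since $2d<|G|\leq 8d+4$, we have $0<|Z|\leq 8d$. Let $t$ be the largest number of neighbors that a vertex of $Z$ has on $C'$.

\begin{claim}\label{clm:indep}
$V(C')$ contains an independent set of $G$ of size $t$. In particular, $t\leq \frac{\ell+1}{2}$.
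\end{claim}

\begin{proofclaim}
Orient $C'$, write $u^+$ for the successor of $u$, and let $z\in Z$ have $t$ neighbors on $C'$. Suppose that two of them, $u$ and $v$, have adjacent successors. Go from $z$ to $u$, backward along $C'$ to $v^+$, across to $u^+$, forward along $C'$ to $v$, and back to $z$. This is a cycle on $V(C')\cup\{z\}$, a contradiction. So the $t$ successors are independent.
\end{proofclaim}

Set $a=d-\frac{\ell+1}{2}$, so that $d-t\geq a>64$. We estimate $e(C,Z)$ from both sides. By \eqref{eq:minimal}, more than $d\ell$ edges meet $V(C)$. By Claim \ref{clm:indep}, at most $\binom{\ell+1}{2}-\binom t2$ of them lie inside $V(C')$, and the others go to $Z$. Thus
\begin{equation}\label{eq:lower}
e(C,Z)>a\ell+\binom t2.
\end{equation}

For the other direction, let $A=\{z\in Z: w(z)\geq 3\}$, and let $F$ be the graph on $Z$ formed by the edges of $G[Z]$ which meet $A$. A path on $\ell$ vertices in $F$ would have weight at least $3\lfloor \ell/2\rfloor>\ell$, contrary to Claim \ref{clm:path}. So every path in $F$ has fewer than $\ell$ vertices, and hence has weight at most $\ell$. Each $z\in A$ has $\deg_F(z)\geq\deg_G(z)-t>d-t$, so Lemma \ref{lem:weights} gives $(d-t)\sum_{z\in A}w(z)\leq 2\ell|Z|$. The vertices of $Z\setminus A$ have weight at most $2$, and therefore
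\begin{equation}\label{eq:upper}
e(C,Z)=\sum_{z\in Z}w(z)\leq 2|Z|+\frac{2\ell|Z|}{d-t}\leq \ell\left(\frac{16d}{\ell}+\frac{16d}{d-t}\right).
\end{equation}
Using $48\leq \ell\leq 2d$, $t\leq \ell$, and $d-t>64$, we have
\begin{align*}
\frac{16d}{\ell}&=\frac{16a}{\ell}+8+\frac 8\ell\leq \frac a3+9,\\
\frac{16d}{d-t}&=16+\frac{16t}{d}+\frac{16t^2}{d(d-t)}\leq 32+\frac{t^2}{2\ell}\leq 33+\frac1\ell\binom t2.
\end{align*}
Now \eqref{eq:lower} and \eqref{eq:upper} give $a<\frac a3+42$, that is, $a<63$. This is a contradiction.
\end{proof}

\subsubsection{Wheels}

It remains to choose the center.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Set $d=\frac k2+72$ and $N=8d+5=4k+581$, and consider a 2-coloring of $K_N$. A triangle which is not monochromatic has exactly two vertices at which its edges differ in color, and at each vertex there are at most $(N-1)^2/4$ pairs of edges of different colors. So the number $T$ of monochromatic triangles satisfies Goodman's bound
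\[
T\geq \binom N3-\frac{N(N-1)^2}{8}=\frac{N(N-1)(N-5)}{24}=\frac{dN(N-1)}{3}.
\]
For each vertex, consider the red graph on its red neighborhood and the blue graph on its blue neighborhood. In total, these $2N$ graphs have $N(N-1)$ vertices and $3T\geq dN(N-1)$ edges, so one of them is $d$-dense. Say it is the red graph on the red neighborhood of $v$, and let $G$ be a $d$-minimal induced subgraph of it. Note that $|G|\leq 8d+4$. A copy of $C_k$ in $G$ would be the rim of a red $W_k$ with center $v$.

Some vertex $x$ has $\deg_G(x)\geq 2d=k+3\cdot 48$. By Lemma \ref{lem:start}, the set $N_G(x)$ contains a blue $W_k$, in which case we are done, or a red $P_{48}$. Together with $x$, this path gives cycles of all lengths $3,\dots,49$ in $G$, which suffices when $k\leq 49$. When $k\geq 50$, start from whichever of $C_{48}$ and $C_{49}$ has the same parity as $k$. Since $k-2\leq 2d-130$, we can apply Lemma \ref{lem:extend} repeatedly until we reach $C_k$.
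\end{proof}

Example \ref{ex:low} and the case $k=2n$ of Theorem \ref{thm:upper} prove Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:conc}

We have not tried to optimize the additive constant. The leading coefficient, on the other hand, is the limit of this argument. Counting triangles guarantees a neighborhood of average degree only about $N/4$, and a disjoint union of copies of $K_{k-1}$ has average degree $k-2$ but contains no $C_k$. Progress on the conjecture of DeBiasio and Wimbish \cite{DW} that $R(W_{2n})\leq (6+o(1))n$, or on the gap in \eqref{eq:odd}, will therefore need more than the density of one neighborhood. A first step would be the following.

\begin{problem}
Is there a constant $c<4$ such that $R(W_k)\leq ck$ for all sufficiently large $k$?
\end{problem}

\medskip
\noindent\textbf{AI tool disclosure:} This note was written by an AI model.

\end{document}
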